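\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\Der}{\operatorname{Der}_{\kk}(S)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Multiplicity lattices and contact orders]{Multiplicity lattices of $2$-multiarrangements and contact orders of derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{multiarrangements; exponents; multiplicity lattices; contact orders}
\subjclass[2020]{32S22}

\begin{abstract}
We give a short proof, over any field, of the structure theorem of Abe and Numata for multiplicity lattices. Each connected component is attached to one derivation, whose degree and contact orders give the component explicitly.
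\end{abstract}

\maketitle

\section{Introduction}

Let $S=\kk[x,y]$ be the polynomial ring over an arbitrary field $\kk$, and let $\AAA$ be a set of $n$ lines through the origin of $\kk^2$. Choose a defining linear form $\alpha_H$ for every $H\in\AAA$. A \emph{multiplicity} is a vector $\mu=(\mu_H)_{H\in\AAA}$ with entries in $\NN=\ZZ_{\ge0}$. The \emph{$2$-multiarrangement} $(\AAA,\mu)$ has the \emph{derivation module}
\[
D(\AAA,\mu):=\{\,\eta\in\Der \mid \alpha_H^{\mu_H}\text{ divides }\eta(\alpha_H)\text{ for all }H\in\AAA\,\},
\]
where $\Der=S\partial_x\oplus S\partial_y$ is graded by the degree of the coefficients. This module is free of rank two. The degrees of a homogeneous basis are the \emph{exponents}, and $\Delta(\mu)\ge0$ denotes their difference.

Multiarrangements go back to Ziegler \cite{Z}, and their exponents in rank two enter Yoshinaga's freeness criterion for arrangements of rank three \cite{Y1}. In characteristic zero the exponents were found for three lines by Wakamiko \cite{W}, and for generic lines by Wakefield and Yuzvinsky \cite{WY}. For an arbitrary $\AAA$, Abe and Numata \cite{AN} determined the shape of the set where $\Delta>0$. It has one infinite connected component for each line. Every other component is a ball for the $\ell^1$-distance, on which $\Delta$ falls off linearly from the center. This theorem is used, for instance, in \cite{A,AMRW,TU}.

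The proof in \cite{AN}, which is the only one known to us, is local. It examines $\Delta$ along edges, along coordinate lines and around squares of the lattice, and then builds the balls by induction on the distance. The infinite components and the independence of generators need further arguments. Teixeira \cite{Tx} proved an analogous theorem for syzygy gaps, also by working outwards from segments and squares.

The purpose of this article is to replace the local analysis by one degree computation. Fix a homogeneous derivation $\delta$ with coprime coefficients, and let $m_H$ be the order to which $\alpha_H$ divides $\delta(\alpha_H)$. The smallest multiple $\delta_\nu$ of $\delta$ in $D(\AAA,\nu)$ can be written down at once. When all $m_H$ are finite, its degree satisfies
\[
\sum_H\nu_H-2\deg\delta_\nu=\Bigl(\sum_H m_H-2\deg\delta\Bigr)-\sum_H|\nu_H-m_H|.
\]
Whenever the left side is nonnegative, it equals $\Delta(\nu)$. The right side exhibits the ball, with its center and radius. The infinite components come from the case $\delta(\alpha_H)=0$, and the independence theorem says that different components have different $\delta$. The proof quotes only the freeness of $D(\AAA,\mu)$ and Saito's criterion.

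The comparison of degrees behind the equality with $\Delta(\nu)$ is standard. It appears as a lemma in Yoshinaga's survey \cite[\S1.4]{Y2}, where it is applied to multiples of $\partial_y$ and of the Euler derivation in order to compute exponents in special cases. That is the closest precedent for our argument. What we add is to apply the comparison to every $\delta$, and to recognize a distance in the resulting degree.

Section \ref{sec:def} fixes the notation. The theorems are stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}. Section \ref{sec:app} describes the centers of the balls and recovers a bound of Abe for their radii.

\section{Definition and Notation}\label{sec:def}

We begin with the notation of \cite{AN}. The \emph{multiplicity lattice} is $\Lambda:=\NN^{\AAA}$. For $\mu,\nu\in\Lambda$ and $r\in\ZZ$, put
\begin{gather*}
|\mu|:=\sum_H\mu_H,\qquad d(\mu,\nu):=\sum_H|\mu_H-\nu_H|,\\
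B(\mu,r):=\{\,\nu\in\Lambda\mid d(\mu,\nu)<r\,\}.
\end{gather*}
Two points at distance one are \emph{adjacent}. Connectedness of a subset of $\Lambda$ refers to this adjacency. We also put
\begin{gather*}
\Lambda':=\{\,\mu\in\Lambda\mid\Delta(\mu)>0\,\},\qquad
\Lambda_H:=\{\,\mu\in\Lambda\mid 2\mu_H>|\mu|\,\},\\
\Lambda'_\emptyset:=\Lambda'\setminus\bigcup_{H\in\AAA}\Lambda_H .
\end{gather*}
A \emph{component} always means a connected component of $\Lambda'$. A \emph{peak point} of a finite component $C$ is a point at which $\Delta|_C$ is largest.

For every $\mu\in\Lambda$, choose a homogeneous basis $\{\theta_\mu,\theta'_\mu\}$ of $D(\AAA,\mu)$ with $\deg\theta_\mu\le\deg\theta'_\mu$. Thus $\theta_\mu$ has the least degree among the nonzero homogeneous elements of $D(\AAA,\mu)$.

The next two definitions are the ones on which our proof rests.

\begin{definition}
A nonzero homogeneous derivation $\delta=a\partial_x+b\partial_y$ is \emph{reduced} if $\gcd(a,b)=1$. Its \emph{contact order} with $H\in\AAA$ is
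\[
m_H=m_H(\delta):=\sup\{\,k\in\NN\mid\alpha_H^k\text{ divides }\delta(\alpha_H)\,\}\in\NN\cup\{\infty\}.
\]
We write $m=m(\delta):=(m_H)_{H\in\AAA}$.
\end{definition}

Being reduced means having no nonconstant polynomial factor, so it does not depend on the coordinates.

\begin{definition}
For a reduced derivation $\delta$ and $\nu\in\Lambda$, put
\[
\delta_\nu:=\Bigl(\prod_{H\in\AAA}\alpha_H^{\max\{\nu_H-m_H,\,0\}}\Bigr)\delta,
\qquad
\Delta_\delta(\nu):=|\nu|-2\deg\delta_\nu,
\]
where the exponent is $0$ if $m_H=\infty$. Put
\[
C_\delta:=\{\,\nu\in\Lambda\mid\Delta_\delta(\nu)>0\,\}.
\]
\end{definition}

\begin{example}
The Euler derivation $\delta=x\partial_x+y\partial_y$ fixes every linear form, so $m=(1,\dots,1)$. Here $\Delta_\delta(\nu)=n-2-d(m,\nu)$ and $C_\delta=B(m,n-2)$.
\end{example}

\section{Main Results}\label{sec:main}

Our first statement lists all the components.

\begin{theorem}\label{thm:key}
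The map $\delta\mapsto C_\delta$ is a bijection from the reduced derivations with $C_\delta\neq\emptyset$, taken up to nonzero scalars, onto the components. For $\nu\in C_\delta$ we have $\Delta(\nu)=\Delta_\delta(\nu)$, and $\theta_\nu$ is a scalar multiple of $\delta_\nu$.
\end{theorem}

The four theorems of Abe and Numata can be read off from it. The next two are Theorems 3.1 and 3.2 of \cite{AN}, with Corollary 3.3 of \cite{AN} included in the second.

\begin{theorem}\label{thm:misc}\leavevmode
\begin{enumerate}
\item The union of the finite components is $\Lambda'_\emptyset$.
\item The infinite components are exactly the sets $\Lambda_H$, $H\in\AAA$.
\item No two points of $\Lambda\setminus\Lambda'$ are adjacent.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:shape}
A finite component $C$ has exactly one peak point $\mu$, and $C=B(\mu,\Delta(\mu))$. Every $\nu\in\Lambda$ with $d(\mu,\nu)\le\Delta(\mu)+1$ satisfies
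\[
\Delta(\nu)=|\Delta(\mu)-d(\mu,\nu)|.
\]
\end{theorem}

The following contains \cite[Theorem 3.4]{AN}, where independence is stated for two finite components at distance two.

\begin{theorem}\label{thm:indep}
For $\mu,\nu\in\Lambda'$, the derivations $\theta_\mu$ and $\theta_\nu$ are $S$-linearly dependent if and only if $\mu$ and $\nu$ lie in the same component.
\end{theorem}

The last statement is the construction of bases in \cite[Theorem 3.9]{AN}.

\begin{theorem}\label{thm:basis}
Let $\mu$ and $\nu$ be points of different components such that $\Delta(\mu)+\Delta(\nu)=d(\mu,\nu)$. If $\kappa\in\Lambda$ and $\min\{\mu_H,\nu_H\}\le\kappa_H\le\max\{\mu_H,\nu_H\}$ for all $H$, then
\[
\eta_1:=\Bigl(\prod_H\alpha_H^{\max\{\kappa_H-\mu_H,\,0\}}\Bigr)\theta_\mu,
\qquad
\eta_2:=\Bigl(\prod_H\alpha_H^{\max\{\kappa_H-\nu_H,\,0\}}\Bigr)\theta_\nu
\]
form a homogeneous basis of $D(\AAA,\kappa)$.
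\end{theorem}

\section{Proofs of Main Results}\label{sec:proof}

We use one result from the literature; see \cite{Sa} and \cite[Corollary 7 and Theorem 8]{Z}. Its first sentence is already needed to define $\Delta$, and its second is Saito's criterion.

\begin{theorem}[Saito, Ziegler]\label{thm:saito}
The graded module $D(\AAA,\mu)$ is free of rank two. Two homogeneous elements of it form a basis if and only if they are $S$-linearly independent and their degrees add up to $|\mu|$.
\end{theorem}

In particular,
\begin{equation}\label{eq:deg}
2\deg\theta_\mu=|\mu|-\Delta(\mu),\qquad 2\deg\theta'_\mu=|\mu|+\Delta(\mu).
\end{equation}
Also, summing the identity $t-2\max\{t-s,0\}=s-|t-s|$ over the coordinates gives
\begin{equation}\label{eq:dist}
|\nu|-2\sum_H\max\{\nu_H-\mu_H,0\}=|\mu|-d(\mu,\nu)\qquad(\mu,\nu\in\Lambda).
\end{equation}

\subsection{Proof of Theorem \ref{thm:key}}

In both lemmas, $\delta$ is a reduced derivation and $m=m(\delta)$. The first lemma computes $\Delta_\delta$, and the second compares it with $\Delta$.

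\begin{lemma}\label{lem:formula}\leavevmode
\begin{enumerate}
\item[(a)] If $\delta(\alpha_H)\ne0$ for all $H\in\AAA$, then $\Delta_\delta(\nu)=r-d(m,\nu)$ and $C_\delta=B(m,r)$, where $r:=|m|-2\deg\delta$.
\item[(b)] If $\delta(\alpha_H)=0$ for some $H\in\AAA$, then $\Delta_\delta(\nu)=2\nu_H-|\nu|$ and $C_\delta=\Lambda_H$.
\end{enumerate}
In both cases the values of $\Delta_\delta$ at adjacent points differ by one, and $C_\delta$ is empty or connected.
\end{lemma}

\begin{proof}
In case (a) we have $m\in\Lambda$, and the formula is \eqref{eq:dist} for $\mu=m$, with $2\deg\delta$ subtracted from both sides.

In case (b), take coordinates with $\alpha_H=x$. Then $\delta=b\partial_y$, and $b$ is a nonzero constant because $\delta$ is reduced. Hence $m_H=\infty$ and $m_{H'}=0$ for $H'\neq H$, so $\deg\delta_\nu=|\nu|-\nu_H$.

The claim on adjacent points is clear from the two formulas. A point of $B(m,r)$ is joined to $m$ inside the ball by moving its coordinates towards those of $m$. A point of $\Lambda_H$ is joined inside $\Lambda_H$ to the unit vector at $H$ by first lowering the other coordinates to $0$, and then lowering the $H$-coordinate to $1$.
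\end{proof}

\begin{lemma}\label{lem:compare}
We have $\Delta_\delta\le\Delta$ on $\Lambda$. For $\nu\in\Lambda'$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Delta_\delta(\nu)\ge0$;
\item[(ii)] $\theta_\nu$ and $\delta$ are $S$-linearly dependent;
\item[(iii)] $\theta_\nu$ is a scalar multiple of $\delta_\nu$;
\item[(iv)] $\Delta_\delta(\nu)=\Delta(\nu)$;
\item[(v)] $\nu\in C_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu\in\Lambda$ and $g\in S$. Then $g\delta\in D(\AAA,\nu)$ if and only if $\alpha_H^{\max\{\nu_H-m_H,0\}}$ divides $g$ for every $H$. The $\alpha_H$ are pairwise coprime, so
\begin{equation}\label{eq:line}
S\delta\cap D(\AAA,\nu)=S\delta_\nu .
\end{equation}
In particular $\deg\theta_\nu\le\deg\delta_\nu$, which by \eqref{eq:deg} says that $\Delta_\delta(\nu)\le\Delta(\nu)$. Now let $\nu\in\Lambda'$.

(i)$\Rightarrow$(ii). By (i) and \eqref{eq:deg}, $\deg\delta_\nu\le|\nu|/2<\deg\theta'_\nu$. So $\theta'_\nu$ does not occur when $\delta_\nu$ is expanded in the basis, that is, $\delta_\nu\in S\theta_\nu$.

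(ii)$\Rightarrow$(iii). Write $\theta_\nu=g\delta$ with a rational function $g$ in lowest terms. The denominator of $g$ divides both coefficients of $\delta$, so $g\in S$. By \eqref{eq:line}, $\theta_\nu\in S\delta_\nu$. Since $\deg\theta_\nu\le\deg\delta_\nu$, this gives (iii).

Finally, (iii)$\Rightarrow$(iv) follows from \eqref{eq:deg}, (iv)$\Rightarrow$(v) from $\Delta(\nu)>0$, and (v)$\Rightarrow$(i) from the definition of $C_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Since $\Delta_\delta\le\Delta$, every $C_\delta$ is contained in $\Lambda'$. Let $\nu\in\Lambda'$. Up to scalars, exactly one reduced $\delta$ satisfies (ii), namely $\theta_\nu$ divided by the greatest common divisor of its coefficients. By Lemma \ref{lem:compare}, the nonempty sets $C_\delta$ therefore partition $\Lambda'$, and (iii) and (iv) hold on $C_\delta$.

Each of these sets is connected by Lemma \ref{lem:formula}. If $\mu\in C_\delta$ is adjacent to $\nu\in\Lambda'$, then $\Delta_\delta(\nu)\ge\Delta_\delta(\mu)-1\ge0$, so $\nu\in C_\delta$ by (i)$\Rightarrow$(v). Hence these sets are the components.
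\end{proof}

\subsection{Proofs of Theorems \ref{thm:misc} and \ref{thm:shape}}

\begin{proof}[Proof of Theorem \ref{thm:misc}]
Every $\alpha_H$ is killed by a nonzero derivation of degree zero, and such a derivation is reduced. By Theorem \ref{thm:key} and Lemma \ref{lem:formula}, each of the infinite sets $\Lambda_H$ is thus a component, and every other component is a ball, hence finite. This proves (1) and (2). Part (3) holds because $\Delta(\mu)\equiv|\mu|\pmod 2$ by \eqref{eq:deg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Write $C=C_\delta$ by Theorem \ref{thm:key}. As $C$ is finite, case (a) of Lemma \ref{lem:formula} applies. Thus $C=B(m,r)$ and $\Delta(\nu)=r-d(m,\nu)$ on $C$. So $m$ is the only peak point, and $\Delta(m)=r$.

It remains to treat the two layers around $C$. If $d(m,\nu)=r$, then $\nu$ is adjacent to a point of the component $C$ without belonging to $C$, so $\Delta(\nu)=0$. If $d(m,\nu)=r+1$, then $\nu$ is adjacent to a point $\kappa$ with $d(m,\kappa)=r$, and $\Delta(\kappa)=0$. By Theorem \ref{thm:misc}(3), $\nu$ lies in some component $C_\varepsilon$. Therefore
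\[
0<\Delta(\nu)=\Delta_\varepsilon(\nu)\le\Delta_\varepsilon(\kappa)+1\le\Delta(\kappa)+1=1.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{thm:indep} and \ref{thm:basis}}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
Let $C_\delta$ be the component of $\mu$. Since $\theta_\mu$ is a nonzero multiple of $\delta$, the assertion is the equivalence of (ii) and (v) in Lemma \ref{lem:compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
By construction $\eta_1$ and $\eta_2$ lie in $D(\AAA,\kappa)$, and they are independent by Theorem \ref{thm:indep}. By \eqref{eq:deg} and \eqref{eq:dist},
\[
|\kappa|-2\deg\eta_1=\Delta(\mu)-d(\mu,\kappa),\qquad
|\kappa|-2\deg\eta_2=\Delta(\nu)-d(\nu,\kappa).
\]
The hypotheses give $d(\mu,\kappa)+d(\nu,\kappa)=d(\mu,\nu)=\Delta(\mu)+\Delta(\nu)$. Adding the two equations, we get $\deg\eta_1+\deg\eta_2=|\kappa|$, and Theorem \ref{thm:saito} applies.
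\end{proof}

\section{Application}\label{sec:app}

The proof of Theorem \ref{thm:shape} also tells us where the peak points are.

\begin{cor}\label{cor:peak}
A point $\mu\in\Lambda$ is the peak point of a finite component if and only if $\mu=m(\delta)$ for a reduced derivation $\delta$ with $2\deg\delta<|\mu|$. In that case $\theta_\mu$ is a scalar multiple of $\delta$.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:key} with Lemma \ref{lem:formula}, and note that $\delta_m=\delta$ in case (a).
\end{proof}

This gives a quick route to the following bound of Abe \cite{A}. The idea of differentiating $\theta_\mu$ at a peak point is his. The count below is the classical one behind the theorems of Riemann--Hurwitz and Mason, and Monsky \cite{M} used Mason's theorem to bound syzygy gaps.

\begin{proposition}[Abe]\label{prop:bound}
If $\kk$ has characteristic zero, then $\Delta(\mu)\le n-2$ for all $\mu\in\Lambda'_\emptyset$.
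\end{proposition}

\begin{proof}
By Theorem \ref{thm:misc} we may assume that $\mu$ is a peak point. Take $\delta=a\partial_x+b\partial_y$ as in Corollary \ref{cor:peak}, and put $e:=\deg\delta$. Then $e\ge1$, since $e=0$ would force $\mu=0$. As $\delta$ is reduced, it follows that $a\ne0$.

Let $J:=a_xb_y-a_yb_x$, where subscripts denote partial derivatives. Euler's formula gives
\[
xJ=e(ab_y-a_yb),\qquad yJ=e(a_xb-ab_x).
\]
If $J=0$, then $a$ divides $a_x$ and $a_y$, because $\gcd(a,b)=1$. By degrees $a_x=a_y=0$, which is impossible. So $J$ is a nonzero form of degree $2e-2$.

Extend $\alpha_H$ to a basis $\alpha_H,\beta$ of the linear forms. Up to a nonzero scalar, $J$ is the Jacobian determinant of $\delta(\alpha_H)$ and $\delta(\beta)$. Hence $\alpha_H^{\mu_H-1}$ divides $J$ whenever $\mu_H\ge1$. It follows that $|\mu|-n\le2e-2$, that is, $\Delta(\mu)=|\mu|-2e\le n-2$.
\end{proof}

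\begin{example}
Let $\AAA$ be the real Coxeter arrangement of type $I_2(n)$ with $n\ge3$, and let $\mu=(2k+1,\dots,2k+1)$. By Terao \cite{T}, the exponents are $kn+1$ and $kn+n-1$. Thus $\mu\in\Lambda'_\emptyset$ attains the bound of Proposition \ref{prop:bound}, and so it is a peak point. This recovers \cite[Proposition 5.3]{AN}.
\end{example}

\end{document}
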